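# A short proof of Borisov's theorem on eigenvalues emerging at a critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Dirichlet layers are coupled through a window. Borisov's theorem describes the eigenvalue that emerges from the threshold when a window of critical shape is deformed. We give a short proof that uses neither a description of the operator domain nor a continuation of the resolvent. The eigenvalue exists if and only if one real-analytic function of the deformation parameter is positive, and this function determines its distance to the threshold up to an exponentially small relative error. We also correct five formulas in the original statement.

## 1. Introduction

### 1.1 Setting

Let $0<d\le\pi$, and let $\omega\subset\mathbb R^2$ be a bounded simply connected domain with $C^\infty$ boundary. Let $\Pi$ be the slab $\mathbb R^2\times(-d,\pi)$ with the *screen* $(\mathbb R^2\setminus\omega)\times\{0\}$ removed. The curve $\partial\omega\times\{0\}$ is the *edge*. We write $x=(x',x_3)$ and use polar coordinates $(\rho,\varphi)$ for $x'$.

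Parametrize $\partial\omega$ by arc length as $X(s)$, with outward normal $n$ and curvature $\kappa$, so that $n'=\kappa X'$. Near the edge put
$$x'=X(s)+\tau n(s),\qquad \tau+\mathrm ix_3=re^{\mathrm i\theta},\quad 0<\theta<2\pi .$$
Fix a real $\beta\in C^\infty(\partial\omega)$. For small real $\varepsilon$, let $\omega_\varepsilon$ be the window bounded by $X_\varepsilon=X+\varepsilon\beta n$. Let $\Pi_\varepsilon$ be the corresponding domain and $H_\varepsilon$ its Dirichlet Laplacian. Set
$$\gamma=1,\ \ g_0=\max(\sin x_3,0)\quad\text{if }d<\pi;\qquad \gamma=2,\ \ g_0=|\sin x_3|\quad\text{if }d=\pi .$$

Solutions are taken real. **If $d=\pi$, all functions are taken even in $x_3$.** No eigenfunctions are lost: the odd part of an eigenfunction would be an eigenfunction of a flat layer, so it vanishes.

A *threshold solution* is a solution of $-\Delta u=u$ that, away from the edge, is smooth up to the boundary and vanishes on it. The main hypothesis is:

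**(H)** The bounded threshold solutions in $\Pi$ are the multiples of one function $\Psi$, and $\Psi=\sin x_3+o(1)$ as $\rho\to\infty$, $0<x_3<\pi$.

### 1.2 Results

Let $\mathsf C$ be Euler's constant.

**Theorem 1.** *Assume* (H).

**(a)** *There are $l,b,q\in C^\infty(\partial\omega)$, with $l\not\equiv0$, such that*
$$\Psi=l\sqrt r\sin\tfrac\theta2+b\,x_3+r^{3/2}\Big(q\sin\tfrac{3\theta}2+\tfrac{\kappa l}4\sin\tfrac\theta2\Big)+O(r^2).\tag{1}$$
*There is exactly one threshold solution $\widetilde\Psi$ such that, for some constant $c$,*
$$\widetilde\Psi=\frac{\beta l}{2\sqrt r}\sin\tfrac\theta2+O(1)\quad(r\to0),\qquad \widetilde\Psi=c\,g_0\ln\rho+O(\rho^{-1})\quad(\rho\to\infty).\tag{2}$$
*For some $\tilde l\in C^\infty(\partial\omega)$ it satisfies*
$$\widetilde\Psi=\frac{\beta l}{2\sqrt r}\sin\tfrac\theta2+\sqrt r\Big(\tilde l\sin\tfrac\theta2-\tfrac{\kappa\beta l}8\sin\tfrac{3\theta}2\Big)+O(r).\tag{3}$$

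**(b)** *There are $k_*>0$ and a real-analytic function $\mu(\varepsilon)=\mathfrak i_1\varepsilon+\mathfrak i_2\varepsilon^2+\mathfrak i_3\varepsilon^3+\cdots$, with*
$$\mathfrak i_1=\frac1{2\pi\gamma}\int_{\partial\omega}\beta l^2\,ds,\qquad \mathfrak i_2=\frac1{2\pi\gamma}\int_{\partial\omega}\beta l\Big(\tilde l+\tfrac32\beta q+\tfrac14\kappa\beta l\Big)ds,\tag{4}$$
*such that the following holds for small $\varepsilon$. If $\mu(\varepsilon)\le0$, then $H_\varepsilon$ has no eigenvalue in $[1-k_*^2,1)$. If $\mu=\mu(\varepsilon)>0$, it has exactly one. This eigenvalue $\lambda_\varepsilon$ is simple, and*
$$1-\lambda_\varepsilon=4e^{-2\mathsf C}e^{-2/\mu}\big(1+O(\mu^{-2}e^{-1/\mu})\big).\tag{5}$$

**(c)** *The eigenfunction $\psi_\varepsilon$ can be normalized so that, for every bounded open subset $S$ of the slab and every $\delta>0$,*
$$\|\psi_\varepsilon-\Psi\|_{H^1(S)}=O(|\varepsilon|^{1/2}),\qquad \|\psi_\varepsilon-\Psi\|_{H^2((S\cap\Pi)\setminus T_\delta)}=O(|\varepsilon|).$$
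*Here $T_\delta$ is the closed $\delta$-neighbourhood of the edge. For fixed $\varepsilon$ we have $\psi_\varepsilon=O(\rho^{-1/2}e^{-\sqrt{1-\lambda_\varepsilon}\,\rho})$ as $\rho\to\infty$, and this rate is sharp.*

Expanding $1/\mu$ gives the following cases as $\varepsilon\to+0$. If $\mathfrak i_1>0$, the eigenvalue exists and
$$\lambda_\varepsilon=1-4e^{-2\mathsf C+2\mathfrak i_2/\mathfrak i_1^2}\,e^{-2/(\varepsilon\mathfrak i_1)}\big(1+O(\varepsilon)\big).\tag{6}$$
If $\mathfrak i_1=0$ and $\mathfrak i_2>0$, it exists and, with a constant $c_0>0$,
$$\lambda_\varepsilon=1-\exp\Big(-\frac2{\varepsilon^2\mathfrak i_2}+\frac{2\mathfrak i_3}{\varepsilon\,\mathfrak i_2^2}\Big)\big(c_0+O(\varepsilon)\big).\tag{7}$$
If $\mathfrak i_1<0$, or if $\mathfrak i_1=0$ and $\mathfrak i_2<0$, no eigenvalue tends to $1-0$.

The companion result comes at no extra cost.

**Theorem 2.** *If $\Pi$ has no nonzero bounded threshold solution, then for small $\varepsilon$ the operator $H_\varepsilon$ has no eigenvalue in a fixed neighbourhood of $1$.*

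### 1.3 Earlier work and what is new

Critical windows between planar strips were analysed in [BEG, B1]. Small windows between layers were studied by Exner and Vugalter [EV], Popov [P], and Hänel and Weidl [HW]. The model result for planar Schrödinger operators is due to Klaus and Simon [KS].

For a critical window of finite size between layers, the result is Borisov's main theorem [B, Theorem 1.6]. It corresponds to Theorem 1 with the cases just listed, and [B, Theorem 1.5] corresponds to Theorem 2. I know of no other proof. The proof in [B] describes the operator domain by series of edge singularities, continues the resolvent, and expands it at the threshold. It then expands a transformed Laplacian to second order. Several lemmas, including the edge expansion, are obtained by analogy with earlier papers.

The proof below uses nothing from [B]. It has three steps.

1. Truncating the domain gives a quadratic form whose singularity in the spectral parameter has rank one. This leaves one monotone scalar equation.
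2. The relevant solution is a smooth function of $\sqrt{\tau+\mathrm ix_3}$, $s$ and $\varepsilon$, so every edge expansion is a Taylor formula.
3. One use of Green's formula gives $\mu'(\varepsilon)$ for all small $\varepsilon$, hence both $\mathfrak i_1$ and $\mathfrak i_2$.

Besides the proof, the exact criterion $\mu>0$ and formula (5) are new. They also cover the case $\mathfrak i_1=\mathfrak i_2=0$. Hypothesis (H) asks only for a remainder $o(1)$, where [B] assumes $O(\rho^{-2})$.

The individual tools are known. Truncation by a Dirichlet-to-Neumann map is used for waveguides in [DNG, BN]. For expansions near a slit and the square-root substitution, see [DS, KRS]. Obtaining regularity from an auxiliary parameter is Angenent's trick [A]; see also [S]. Step 3 is an analogue of the Griffith–Irwin formula of fracture mechanics.

We take for granted only textbook facts: the Sobolev, trace and Rellich theorems, the Fredholm alternative, local elliptic estimates, and basic formulas for the Bessel functions $K_m$.

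### 1.4 Corrections to the printed statement

The statement in the arXiv version of [B] cannot be proved literally. Theorem 1 contains each of its assertions, with the following corrections.

1. The factor in (4) is printed as $1/(2\gamma)$. It must be $1/(2\pi\gamma)$; see (21).
2. The term with $\sin\frac{3\theta}2$ in (3) is omitted. By the uniqueness in (a), the printed expansion has no solution unless $\kappa\beta l\equiv0$.
3. The terms $\frac32\beta q+\frac14\kappa\beta l$ in (4) are omitted. They come from (20) and (21), and they also enter the sign test when $\mathfrak i_1=0$.
4. The term with $\mathfrak i_3$ in (7) is omitted. The printed form, with a nonzero constant, holds exactly when $\mathfrak i_3=0$.
5. The decay of $\psi_\varepsilon$ is printed with $\rho^{-1}$ in place of the sharp $\rho^{-1/2}$.

## 2. A form on a fixed bounded domain

A threshold solution is bounded near the edge if and only if it is in $H^1$ there. Indeed, $H^1$ solutions with zero Dirichlet data are locally bounded, whatever the boundary [GT, Theorem 8.25]. Conversely, cut-offs $\zeta(r/\delta)$ that remove the edge have Dirichlet integrals bounded independently of $\delta$. So Caccioppoli's inequality puts a bounded solution in $H^1$ near the edge.

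### Fixing the window

Let $n_\varepsilon$ be the outward unit normal of $\partial\omega_\varepsilon$, so that
$$|X_\varepsilon'|\,n_\varepsilon=(1+\varepsilon\kappa\beta)n-\varepsilon\beta'X'.$$
Put $Y_\varepsilon(\tau,s)=X_\varepsilon(s)+\tau n_\varepsilon(s)$. Take a smooth cut-off $\chi$ with small support, equal to $1$ near $0$, and define
$$F_\varepsilon\big(Y_0(\tau,s)\big)=(1-\chi(\tau))\,Y_0(\tau,s)+\chi(\tau)\,Y_\varepsilon(\tau,s).\tag{8}$$
Let $F_\varepsilon$ be the identity elsewhere, and let it preserve $x_3$. It depends analytically on $\varepsilon$ in the $C^1$ norm, and for small $\varepsilon$ it is a diffeomorphism taking $\Pi$ onto $\Pi_\varepsilon$. Write $u^\varepsilon=u\circ F_\varepsilon^{-1}$.

Choose $R>2$ so that the windows and all points moved by $F_\varepsilon$ lie in $\{\rho<R-1\}$. Put
$$Q=\{\rho<R,\ -d<x_3<\pi\},\qquad V=\{u\in H^1(Q):u=0\text{ on }\partial\Pi\cap\overline Q\}.$$

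### Removing the exterior

Let $g_0,g_1,\dots$ be an orthogonal basis of sine eigenfunctions for the Dirichlet problem on $(-d,0)\cup(0,\pi)$, even if $d=\pi$. Normalize them by $\int g_j^2=\gamma\pi/2$. Their eigenvalues are $1+\nu_j^2$, where $0=\nu_0<\nu_1\le\cdots$. For $u\in V$ write
$$u|_{\rho=R}=\sum_{j\ge0,\ m\in\mathbb Z}u_{jm}\,g_j(x_3)e^{\mathrm im\varphi},\qquad Pu=u_{00}.$$
The trace theorem gives $\sum(1+|m|+\nu_j)|u_{jm}|^2\le C\|u\|_V^2$.

Let $0\le k\le1$ and $\alpha_j=(\nu_j^2+k^2)^{1/2}$. By separation of variables, a bounded or square-integrable Dirichlet solution of $-\Delta u=(1-k^2)u$ in $\{\rho>R\}$ equals
$$\sum_{j,m}u_{jm}\frac{K_m(\alpha_j\rho)}{K_m(\alpha_jR)}\,g_j(x_3)e^{\mathrm im\varphi}.\tag{9}$$
When $\alpha_j=0$, the quotient means $(R/\rho)^{|m|}$. Put
$$L_m(z)=-zK_m'(z)/K_m(z),\qquad L_m(0)=|m|.$$

**Lemma 3.** *Each $L_m$ is continuous on $[0,\infty)$. For $z>0$ we have $0<L_m'(z)\le1$ if $m\ne0$, and $0<L_0'(z)\le1+1/(2z)$. As $z\to0$,*
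$$1/L_0(z)=-\ln(z/2)-\mathsf C+O(z),\qquad L_0'(z)\to+\infty .$$

*Proof.* We may take $m\ge0$. The formula [W, §7.3]
$$K_m(z)=c_m\,z^{-1/2}e^{-z}\int_0^\infty e^{-t}t^{m-1/2}\Big(1+\frac t{2z}\Big)^{m-1/2}dt,\qquad c_m>0,$$
shows that $e^zK_0(z)$ decreases, and that $\sqrt z\,e^zK_m(z)$ decreases for $m\ge1$. Thus, for $y\ge1$,
$$\frac{K_0(zy)}{K_0(z)}\le e^{-z(y-1)},\qquad \frac{K_m(zy)}{K_m(z)}\le y^{-1/2}e^{-z(y-1)}\quad(m\ge1).\tag{10}$$
Bessel's equation gives $zL_m'=L_m^2-z^2-m^2$ and $(zK_m^2L_m')'=-2zK_m^2$. Integrating the second identity,
$$L_m'(z)=2z\int_1^\infty\Big(\frac{K_m(zy)}{K_m(z)}\Big)^2y\,dy .$$
The bounds now follow from (10).

The series for $K_m$ give $L_m(+0)=m$. They also give $K_0=-\ln(z/2)-\mathsf C+O(z^2|\ln z|)$ and $-zK_0'=1+O(z^2|\ln z|)$, hence the expansion of $1/L_0$. Finally, $L_0'=L_0^2/z-z\to+\infty$. ∎

Define a symmetric form on $V$ by
$$a_{\varepsilon,k}(u,v)=\frac1{\gamma\pi^2}\int_Q\big(\nabla u^\varepsilon\cdot\nabla v^\varepsilon-(1-k^2)u^\varepsilon v^\varepsilon\big)\,dx+\sum_{j,m}L_m(\alpha_jR)\,u_{jm}\overline{v_{jm}}.\tag{11}$$
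By Lemma 3 and the trace inequality, the sum is a bounded nonnegative form. So $a_{\varepsilon,k}$ is coercive up to a compact term, and the Fredholm alternative holds for it on every closed subspace of $V$.

Changing variables in the integral shows that $a_{\varepsilon,k}$ is analytic in $\varepsilon$. By Lemma 3, all multipliers in the sum except the one with $(j,m)=(0,0)$ are uniformly Lipschitz in $k$. Therefore
$$(a_{\varepsilon,k}-a_{\varepsilon,k'})(u,v)=\big(L_0(kR)-L_0(k'R)\big)Pu\,Pv+O\big(|k-k'|\,\|u\|_V\|v\|_V\big).\tag{12}$$
In particular, $a_{\varepsilon,k}$ is norm continuous in $(\varepsilon,k)$.

**Lemma 4.** *Extending $u^\varepsilon$ by (9) identifies $\ker a_{\varepsilon,k}$ with $\ker(H_\varepsilon-1+k^2)$ if $k>0$, and with the space of bounded threshold solutions in $\Pi_\varepsilon$ if $k=0$. At infinity the extension is $O(\rho^{-1/2}e^{-k\rho})$ if $k>0$, and $(Pu)g_0+O(\rho^{-1})$ if $k=0$.*

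*Proof.* The energy $\int_{\rho>R}(|\nabla\cdot|^2-(1-k^2)|\cdot|^2)$ of the $(j,m)$ term of (9) is $\gamma\pi^2L_m(\alpha_jR)|u_{jm}|^2$. So for $u\in V$ the series converges in $H^1$ on bounded sets, and globally if $k>0$.

By Green's formula, $\gamma\pi^2$ times the sum in (11) is the contribution of $\{\rho>R\}$ to the weak form of the equation. Hence the extended function is a weak solution exactly when $u\in\ker a_{\varepsilon,k}$. In that case it is smooth near $\rho=R$, so $\sum|u_{jm}|<\infty$. Its behaviour at infinity then follows from (9) and (10).

Conversely, every eigenfunction and every bounded threshold solution has the form (9) in $\{\rho>R\}$, so it arises in this way. ∎

**Proof of Theorem 2.** By Lemma 4, $a_{0,0}$ has trivial kernel, so it is invertible. All nearby forms are then invertible, which excludes eigenvalues just below $1$.

The same argument applies to $\lambda\ge1$ close to $1$, if in (9) and (11) we put $k^2=1-\lambda$ and replace $\alpha_0$ by $0$. This replacement is harmless: for $\lambda>1$ the modes with $j=0$ are not square integrable, so they are absent from an eigenfunction. ∎

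## 3. One scalar equation

Assume (H) from now on. Then $\ker a_{0,0}=\mathbb R\Psi$ and $P\Psi=1$. Hence $V=V_0\oplus\mathbb R\Psi$, where $V_0=\ker P$.

The form $a_{0,0}$ is nondegenerate on $V_0$. Indeed, an element of $V_0$ that is $a_{0,0}$-orthogonal to $V_0$ is also orthogonal to $\Psi$. It therefore lies in $V_0\cap\ker a_{0,0}=\{0\}$.

It follows that $a_{\varepsilon,k}$ is invertible on $V_0$, uniformly for small $\varepsilon$ and $k$. So there is a unique $u_{\varepsilon,k}\in\Psi+V_0$ that is $a_{\varepsilon,k}$-orthogonal to $V_0$. Equivalently, for some number $D(\varepsilon,k)$,
$$Pu_{\varepsilon,k}=1,\qquad a_{\varepsilon,k}(u_{\varepsilon,k},v)=D(\varepsilon,k)\,Pv\quad\text{for all }v\in V.\tag{13}$$
Both $u_{\varepsilon,k}$ and $D$ are analytic in $\varepsilon$, and $D(0,0)=0$. For $v\in V_0$, (12) gives $a_{\varepsilon,k}(\Psi,v)=O(|\varepsilon|+k)\|v\|_V$. Hence
$$\|u_{\varepsilon,k}-\Psi\|_V=O(|\varepsilon|+k).\tag{14}$$

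By invertibility on $V_0$, every $u\in\ker a_{\varepsilon,k}$ equals $(Pu)u_{\varepsilon,k}$. Thus, *for small $k>0$, the number $1-k^2$ is an eigenvalue if and only if $D(\varepsilon,k)=0$, and it is then simple.*

By symmetry of the forms, (13) and (12),
$$\begin{aligned}D(\varepsilon,k)-D(\varepsilon,k')&=(a_{\varepsilon,k}-a_{\varepsilon,k'})(u_{\varepsilon,k},u_{\varepsilon,k'})\\&=L_0(kR)-L_0(k'R)+O(|k-k'|).\end{aligned}\tag{15}$$
Since $L_0'(+0)=+\infty$, we can fix $k_*>0$ so that on $[0,k_*]$ the error term is at most half the main term in absolute value. Then $D(\varepsilon,\cdot)$ is continuous and strictly increasing on $[0,k_*]$. In particular $D(0,k_*)>0$, so $D(\varepsilon,k_*)>0$ for small $\varepsilon$.

Put $\sigma(\varepsilon)=-D(\varepsilon,0)$. We conclude that a root $k=k_\varepsilon\in(0,k_*]$ exists if and only if $\sigma>0$, and that it is unique.

At the root, (15) with $k'=0$ gives $\sigma=L_0(kR)+O(k)$, and $\sigma$ is comparable to $L_0(kR)$. Hence $k\to0$ as $\varepsilon\to0$, and Lemma 3 gives
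$$1/\sigma=-\ln(kR/2)-\mathsf C+O(k\ln^2k).$$
Define
$$\mu=\frac{\sigma}{1+\sigma\ln R}.$$
This function is analytic, vanishes at $0$, and has the sign of $\sigma$. Since $1/\mu=1/\sigma+\ln R$, we obtain
$$k=2e^{-\mathsf C}e^{-1/\mu}\big(1+O(k\ln^2k)\big).$$
In particular $k\ln^2k=O(\mu^{-2}e^{-1/\mu})$, and (5) follows. This proves (b), except for the formulas (4).

### The meaning of $\mu$

Extend $(u_{\varepsilon,0})^\varepsilon$ by (9) with $k=0$, but replace the constant radial factor of the $(0,0)$ term by $1-\sigma\ln(\rho/R)$. This adds $\sigma Pv$ to (11), so by (13) the result is a threshold solution in $\Pi_\varepsilon$. Dividing by $1+\sigma\ln R$, we get a threshold solution $\Psi_\varepsilon$, locally in $H^1$, with
$$\Psi_0=\Psi,\qquad \Psi_\varepsilon=(1-\mu(\varepsilon)\ln\rho)\,g_0+O(\rho^{-1}).\tag{16}$$
For $\rho\ge R$ the remainder is a series (9) with $k=0$ and no $(0,0)$ term.

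## 4. The edge

In this section and the next, $(\tau,s)$ and $(r,\theta)$ refer to the perturbed edge, so $x'=Y_\varepsilon(\tau,s)$. Put $w=\xi+\mathrm i\eta=\sqrt r\,e^{\mathrm i\theta/2}$. Then $\tau+\mathrm ix_3=w^2$ and $\eta>0$. Define
$$U(w,s,\varepsilon)=\Psi_\varepsilon(Y_\varepsilon(\tau,s),x_3).$$

**Lemma 5.** *The extension of $U$ that is odd in $\eta$ is $C^\infty$ in $(\xi,\eta,s,\varepsilon)$ for small $|w|$ and $|\varepsilon|$.*

*Proof.* We first treat derivatives in $s$ and $\varepsilon$. In the last term of (8), replace $Y_\varepsilon(\tau,s)$ by $Y_\varepsilon(\tau,s+t)$ with $t$ small. The new map $F_{\varepsilon,t}$ still takes $\Pi$ onto $\Pi_\varepsilon$.

Problem (13) with $k=0$, built from this map, is uniquely solvable, and its form depends smoothly on $(\varepsilon,t)$. Only the coordinates have changed, so its solution is $(1+\sigma\ln R)\,\Psi_\varepsilon\circ F_{\varepsilon,t}$. Therefore
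$$(\varepsilon,t)\mapsto\Psi_\varepsilon\circ F_{\varepsilon,t}\in V$$
is smooth. Near the edge this function is $U(w,s+t,\varepsilon)$. So every $\partial_s^i\partial_\varepsilon^jU$ lies in $H^1$ as a function of $(\tau,x_3,s)$, uniformly for small $\varepsilon$, and vanishes on the screen.

The planar Dirichlet integral is conformally invariant, and the screen becomes the line $\eta=0$. By Friedrichs' inequality, the odd extensions of all $\partial_s^i\partial_\varepsilon^jU$ therefore belong to $L^2_{s,\varepsilon}H^1_w$ on a small disc around $w=0$.

Now we treat derivatives in $w$. The Euclidean metric is $d\tau^2+dx_3^2+h^2ds^2$, where $h=|\partial_sY_\varepsilon|$ is smooth and positive. The equation for $\Psi_\varepsilon$ becomes
$$\Delta_wU=-\nabla_w\ln h\cdot\nabla_wU-4|w|^2\big((h^{-1}\partial_s)^2U+U\big).\tag{17}$$
Since $\tau=\xi^2-\eta^2$, the function $h$ is smooth in $w$ and even in $\eta$. So the odd extension satisfies (17) weakly on the whole disc.

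Suppose that all $\partial_s^i\partial_\varepsilon^jU$ lie in $L^2_{s,\varepsilon}H^N_{w,\mathrm{loc}}$. Then all such derivatives of the right side of (17) lie in $L^2_{s,\varepsilon}H^{N-1}_{w,\mathrm{loc}}$. The interior estimate for $\Delta_w$ improves $N$ to $N+1$. Induction and Sobolev embedding finish the proof. ∎

The polynomials of degree at most three that are odd in $\eta$ are spanned by $\operatorname{Im}w$, $\operatorname{Im}w^2$, $\operatorname{Im}w^3$ and $|w|^2\eta$. Taylor's formula therefore gives
$$\Psi_\varepsilon=l_\varepsilon\sqrt r\sin\tfrac\theta2+b_\varepsilon x_3+r^{3/2}\Big(q_\varepsilon\sin\tfrac{3\theta}2+p_\varepsilon\sin\tfrac\theta2\Big)+O(r^2),\tag{18}$$
with coefficients smooth in $(s,\varepsilon)$. This expansion may be differentiated. A derivative in $\tau$ or $x_3$ costs a factor $r^{-1}$ in the remainder, and a derivative in $s$ or $\varepsilon$ costs nothing.

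At $\varepsilon=0$ we drop the subscripts. Then $h=1+\kappa(\xi^2-\eta^2)$, and the terms of (17) that are linear in $w$ give $8p\eta=2\kappa l\eta$. So $p=\kappa l/4$, which proves (1).

Suppose that $l\equiv0$. Then $\partial_{x_1}\Psi$ is a bounded threshold solution tending to zero at infinity, so it vanishes by (H). In each layer $\Psi$ then equals its limit $g_0(x_3)$. This is impossible, because $g_0$ is not $C^1$ across the window. Hence $l\not\equiv0$.

## 5. The function $\widetilde\Psi$ and the coefficients of $\mu$

Let $\dot\Psi_\varepsilon$ be the derivative of $\Psi_\varepsilon$ in $\varepsilon$ at fixed $x$. Away from the edge, $\Psi_\varepsilon$ is smooth in $(x,\varepsilon)$ up to the boundary, by local elliptic regularity. So $\dot\Psi_\varepsilon$ is a threshold solution in $\Pi_\varepsilon$. By (16), for $\rho\ge R$ it equals $-\mu'(\varepsilon)g_0\ln\rho$ plus a series (9) with $k=0$ and no $(0,0)$ term.

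To find its behaviour at the edge, differentiate $x'=Y_\varepsilon(\tau,s)$ at fixed $x'$:
$$0=\beta n+\tau\,\partial_\varepsilon n_\varepsilon+\dot\tau\,n_\varepsilon+\dot s\,\partial_sY_\varepsilon .$$
Thus $\dot\tau=-\beta_\varepsilon$, where $\beta_\varepsilon=\beta\,n\cdot n_\varepsilon$. The function $\dot s$ is smooth, and it is $O(|\tau|)$ when $\varepsilon=0$. By the chain rule and (18),
$$\dot\Psi_\varepsilon=\partial_\varepsilon U-\beta_\varepsilon\partial_\tau U+\dot s\,\partial_sU=\frac{\beta_\varepsilon l_\varepsilon}{2\sqrt r}\sin\tfrac\theta2+O(\sqrt r).\tag{19}$$
The $r$-derivative of the remainder is $O(r^{-1/2})$. Here and below we use
$$\partial_\tau\big(r^{1/2}\sin\tfrac\theta2\big)=-\tfrac12r^{-1/2}\sin\tfrac\theta2,\qquad \partial_\tau\big(r^{3/2}\sin\tfrac{3\theta}2\big)=\tfrac32r^{1/2}\sin\tfrac\theta2,$$
$$\partial_\tau\big(r^{3/2}\sin\tfrac\theta2\big)=r^{1/2}\big(\tfrac12\sin\tfrac{3\theta}2-\sin\tfrac\theta2\big).$$

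**Existence of $\widetilde\Psi$.** The function $\widetilde\Psi=\dot\Psi_0$ satisfies (2) with $c=-\mu'(0)$. Keeping the terms of order $\sqrt r$ in (19) gives (3), with
$$\tilde l=\dot l-\tfrac32\beta q+\tfrac14\kappa\beta l,\qquad \dot l:=\partial_\varepsilon l_\varepsilon|_{\varepsilon=0}.\tag{20}$$

**Uniqueness.** The difference $W$ of two solutions of (2) is bounded near the edge, so $W|_Q\in V$. For $\rho\ge R$ it equals $c'g_0\ln\rho$ plus a series (9) with no $(0,0)$ term. Green's formula gives $a_{0,0}(W,v)=c'Pv$ for all $v\in V$. Taking $v=\Psi$ gives $c'=0$. So $W$ is bounded and tends to zero at infinity, and (H) forces $W=0$. This completes (a).

**The derivative of $\mu$.** Apply Green's formula to $\Psi_\varepsilon$ and $\dot\Psi_\varepsilon$ in $Q\cap\Pi_\varepsilon$ with the tube $\{r\le\delta\}$ removed:
$$\int_{\rho=R}\big(\dot\Psi_\varepsilon\partial_\rho\Psi_\varepsilon-\Psi_\varepsilon\partial_\rho\dot\Psi_\varepsilon\big)=\int_{r=\delta}\big(\dot\Psi_\varepsilon\partial_r\Psi_\varepsilon-\Psi_\varepsilon\partial_r\dot\Psi_\varepsilon\big).$$

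On the left, each mode other than $(0,0)$ has the same radial factor in both functions and contributes zero. The $(0,0)$ factors are $1-\mu\ln\rho$ and $-\mu'\ln\rho$. They contribute $\gamma\pi^2\mu'(\varepsilon)$.

On the right, by (18) and (19), the integrand is
$$\frac{\beta_\varepsilon l_\varepsilon^2}{2\delta}\sin^2\tfrac\theta2+O(\delta^{-1/2}),$$
and the area element is $\delta h\,d\theta\,ds$. As $\delta\to0$, the integral tends to $\frac\pi2\int\beta_\varepsilon l_\varepsilon^2|X_\varepsilon'|\,ds$. Since $\beta_\varepsilon|X_\varepsilon'|=\beta(1+\varepsilon\kappa\beta)$, we obtain
$$\boxed{\ \mu'(\varepsilon)=\frac1{2\pi\gamma}\int_{\partial\omega}\beta\,(1+\varepsilon\kappa\beta)\,l_\varepsilon^2\,ds.\ }\tag{21}$$

At $\varepsilon=0$ this is the formula for $\mathfrak i_1$. Differentiating once gives
$$\mathfrak i_2=\tfrac12\mu''(0)=\frac1{2\pi\gamma}\int_{\partial\omega}\beta l\big(\dot l+\tfrac12\kappa\beta l\big)\,ds .$$
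Substituting (20) yields (4) and completes (b).

*A check, not used in the proof.* Let $\omega$ be a disc of radius $a$, centred at the origin and satisfying (H), and let $\beta=\cos\varphi$. Then $l$ is constant, $\mathfrak i_1=0$ and $\widetilde\Psi=-\partial_{x_1}\Psi$. So $\tilde l=\beta(\frac14\kappa l-\frac32q)$, and (4) gives $\mathfrak i_2=l^2/(4\gamma)$. On the other hand, $\omega_\varepsilon$ is a translated disc whose boundary is pushed outward by $\varepsilon^2\sin^2\varphi/(2a)+O(\varepsilon^3)$. The first-order formula for this displacement gives $\varepsilon^2l^2/(4\gamma)$, in agreement with (4).

## 6. The eigenfunction

Let $\mu(\varepsilon)>0$. Replacing $\beta$ by $-\beta$ if necessary, we may assume $\varepsilon>0$. Let $\psi_\varepsilon$ be the extension of $(u_{\varepsilon,k_\varepsilon})^\varepsilon$ by (9). Lemma 4 gives its decay. The rate is sharp because its $(0,0)$ term is $g_0K_0(k_\varepsilon\rho)/K_0(k_\varepsilon R)$.

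By (5), $1/|\ln k_\varepsilon|=O(\varepsilon)$, and in particular $k_\varepsilon=O(\varepsilon)$. So (14) gives
$$\|\psi_\varepsilon-\Psi\circ F_\varepsilon^{-1}\|_{H^1(Q)}=O(\varepsilon).\tag{22}$$
Section 3 applies equally to any larger fixed radius $R'$. By simplicity, it produces the same eigenfunction multiplied by $K_0(k_\varepsilon R)/K_0(k_\varepsilon R')=1+O(\varepsilon)$. Hence (22) holds on every bounded part of the slab.

It remains to compare $\Psi\circ F_\varepsilon^{-1}$ with $\Psi$. Let $r$ again be the distance to the unperturbed edge. By (18), near the edge and within each layer,
$$|\nabla\Psi|\le Cr^{-1/2},\qquad|\nabla^2\Psi|\le Cr^{-3/2}.$$
The map $F_\varepsilon^{-1}$ moves points horizontally by at most $M\varepsilon$, for some constant $M>0$, and its Jacobian matrix is $I+O(\varepsilon)$. Estimate the two functions separately where $r<2M\varepsilon$, and use the mean value theorem elsewhere. This gives
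$$\|\Psi\circ F_\varepsilon^{-1}-\Psi\|_{H^1(Q)}^2\le C\int_0^{3M\varepsilon}r^{-1}\,r\,dr+C\varepsilon^2\Big(1+\int_{M\varepsilon}^\infty r^{-3}\,r\,dr\Big)=O(\varepsilon).$$
Outside $Q$ the two functions coincide. Together with (22), this proves the $H^1$ estimate.

Outside $T_{\delta/2}$, the same argument shows that $\psi_\varepsilon-\Psi$ is $O(\varepsilon)$ in $H^1$ on bounded sets. There $\Pi_\varepsilon$ coincides with $\Pi$, the boundary is flat, and
$$(\Delta+1)(\psi_\varepsilon-\Psi)=k_\varepsilon^2\psi_\varepsilon$$
with zero Dirichlet data. The local $H^2$ estimate gives the remaining bound in (c). Theorem 1 is proved. ∎
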